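\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,microtype,url}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Higher exactness and finite equivalence relations]{Higher exactness and quotients by finite equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite scheme-theoretic equivalence relation in characteristic zero need not have a geometric quotient. This answers a question of Koll\'ar. There is a counterexample on $\Aff^3$, and another in which both the variety and the relation are smooth and projective; on normal surfaces there is none. The counterexamples can be read as comparing a quotient with its two-dimensional counterpart, in the sense of Bourke and Garner's approach to exactness. Their notion of congruence lets us say what is missing: a finite equivalence relation is the kernel-pair of a finite morphism just when it underlies a groupoid in derived algebraic spaces, and no finite truncation of this condition suffices.
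\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the formation of quotients of algebraic varieties by \emph{finite equivalence relations}. These are the closed subschemes $R\subseteq X\times X$, finite over both factors, such that $R(T)$ is an equivalence relation on $X(T)$ for every scheme $T$. Two things may be asked of such a relation. The first is that it have a \emph{geometric quotient}: a finite coequaliser whose fibres are the equivalence classes. The second, which is stronger, is that it be \emph{effective}: the kernel-pair of a finite morphism. If $R$ is flat over $X$ then both hold, provided that the quotient may be an algebraic space; see~\cite{Gro,SGA3,KM}. However, the relations which arise on gluing a variety from its normalisation are rarely flat.

The basic reference for the non-flat case is Koll\'ar's paper~\cite{Kol}. It shows that geometric quotients always exist in positive characteristic; Witaszek~\cite{Wit} has since reduced the problem in mixed characteristic to that in characteristic zero. Following Holmann~\cite{Hol}, Koll\'ar also shows that quotients can fail to exist in characteristic zero for \emph{set-theoretic} equivalence relations, which are required to be transitive only on field-valued points. For equivalence relations in the full, scheme-theoretic sense, Raicu found a non-effective example on $\Aff^2$~\cite[Appendix]{Kol}, and proved effectivity in the affine toric case~\cite{Rai}. Li~\cite{Li} gave a sufficient condition for a quotient to exist when $X$ is normal. Raicu's example does have a geometric quotient, and so Koll\'ar asked~\cite[Question~8]{Kol}:
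\begin{quote}
\emph{In characteristic zero, does every finite scheme-theoretic equivalence relation have a geometric quotient?}
\end{quote}

To our knowledge this question has remained open, and our first result is that the answer is no. Take the four hyperplanes $u=0$, $v=0$, $w=0$ and $u+v+w=0$ in the affine space with coordinates $u,v,w,z$. Separate them, and glue them together again along their six pairwise intersections, using the identity on five of these and the shear $z\mapsto z+u$ on the intersection of the last two hyperplanes. This is a finite equivalence relation, and it has no geometric quotient (Theorem~\ref{thm:main}).

This example can be read in terms of Bourke and Garner's treatment of exactness~\cite{BG}, which builds on~\cite{GL}. For them, kernels and quotients are notions relative to a base of enrichment. A \emph{congruence} is a diagram with all the finite-limit structure that kernels have, and the exactness properties to look for are those which hold in the base. Passing from sets to categories replaces the coequaliser of a kernel-pair by the \emph{codescent object} of a higher kernel, and brings new exactness conditions to light. One condition which holds in the base is that the codescent object of an equivalence relation is equivalent to its coequaliser. We show that a positive answer to Koll\'ar's question would force affine varieties to satisfy a case of this condition, and that four planes in $\Aff^3$ violate it.

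Our second aim is to find what an equivalence relation lacks when its quotient fails to exist. Here we enlarge the base once more, to $\infty$-groupoids. The kernel of a morphism is now its derived \v Cech nerve, and a congruence is a groupoid in derived algebraic spaces. We prove, with no hypothesis of flatness, that:
\begin{enumerate}[(i)]
\item a geometric quotient exists as soon as it exists after completion along all but finitely many equivalence classes (Theorem~\ref{thm:formal});
\item a finite equivalence relation is effective if and only if it underlies a derived congruence (Theorem~\ref{thm:exact}); and
\item for every $n$, there is a finite equivalence relation which underlies an $n$-truncated derived congruence but has no geometric quotient (Proposition~\ref{prop:truncated}).
\end{enumerate}
From (i) we also determine the dimensions in which Koll\'ar's question has a positive answer. Quotients always exist on reduced curves and on normal surfaces. They can fail to exist on non-reduced curves, on reduced surfaces and on smooth threefolds.

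Some matters are left aside. We work over a field rather than a general base. In (ii) we prove the effectivity of the underlying relation, and make no claim that the derived congruence is itself the \v Cech nerve of a morphism of finite type. Lastly, what we take from~\cite{BG} is its notion of congruence; none of its theorems is needed in the proofs.

The paper is laid out as follows. Section~\ref{sec:kernels} fixes terminology and recalls two classical existence theorems. Section~\ref{sec:twist} answers Koll\'ar's question, and does not depend on anything after it. Sections~\ref{sec:formal} and~\ref{sec:derived} prove (i) and (ii), and Section~\ref{sec:low} treats curves and surfaces. Section~\ref{sec:examples} collects the remaining examples, including those for (iii).

\section{Finite kernels and quotients}\label{sec:kernels}
Throughout, $k$ is an algebraically closed field of characteristic zero. A \emph{space} is a separated algebraic space of finite type over $k$, and a \emph{point} is a $k$-point. Algebraic spaces are needed because a quotient of a scheme need not be a scheme~\cite[Example~15]{Kol}; all our counterexamples will be schemes. For a finite set $\Sigma$ of points of $X$, we write $\Oh_{X,\Sigma}$ for the product of the complete local rings at these points. Since proper quasi-finite morphisms are finite, morphisms of spaces have the following cancellation property:
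\begin{equation}\label{eq:cancel}
\parbox{0.82\textwidth}{if $X'\to X$ is finite and surjective, and the composite $X'\to X\to Y$ is finite, then $X\to Y$ is finite.}
\end{equation}

A \emph{finite pair} is a pair of finite morphisms of spaces $s,t\colon R\rightrightarrows X$. We write $\delta=t^*-s^*$ for the induced map on functions. A morphism $q\colon X\to Y$ is \emph{invariant} if $qs=qt$. The \emph{classes} of the pair are those of the equivalence relation on points of $X$ generated by $s(r)\sim t(r)$. The pair is \emph{bounded} if there is a finite bound on the sizes of its classes; finite equivalence relations, set-theoretic or scheme-theoretic, are bounded. A \emph{geometric quotient} is a coequaliser in the category of spaces which is finite and whose fibres are the classes.

A finite class $O$ gives rings
\[
A_O=\Oh_{X,O},\qquad C_O=\Oh_{R,s^{-1}O},\qquad B_O=\ker(\delta\colon A_O\to C_O).
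\]
We call $O$ \emph{good} if $A_O$ is a finite $B_O$-module. If $R$ is a finite equivalence relation, then $\Spec C_O\rightrightarrows\Spec A_O$ is an equivalence relation in $k$-schemes. Indeed, it is a groupoid because $C_O\otimes_{A_O}C_O$ is the corresponding completion of $R\times_XR$, and $A_O\otimes_kA_O\to C_O$ is surjective by Nakayama's lemma.

The first assertion of the next result is essentially~\cite[Lemma~17]{Kol}.

\begin{Lemma}\label{lem:basic}
A finite pair which admits a finite invariant morphism has a geometric quotient $X\to Q$. If $O$ is the fibre over $y\in Q$, then $\Oh_{Q,y}=B_O$; in particular, every class is good. Moreover, $R\to X\times_QX$ is invertible if and only if every $A_O\otimes_{B_O}A_O\to C_O$ is so.
\end{Lemma}
\begin{proof}
Given a finite invariant $q\colon X\to Y$, let $Q$ be the spectrum over $Y$ of the equaliser of $q_*\Oo_X\rightrightarrows(qs)_*\Oo_R$. Then $X\to Q$ is finite, surjective and invariant. As completion is flat, $\Oh_{Q,y}$ is the product of the rings $B_O$ for the classes $O$ lying over $y$. Since this ring is local, there is exactly one such class.

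Let $X\to T$ be any invariant morphism. Applying the same construction to the finite morphism $X\to Q\times T$ gives a space $Q'$. The projection $Q'\to Q$ is finite by~\eqref{eq:cancel}, and the direct image of $\Oo_{Q'}$ is $\Oo_Q$, so it is invertible. Thus $X\to T$ factors through $Q$, and does so uniquely because $X\to Q$ is schematically dominant and $T$ is separated. Finally, a morphism of finite $Q$-spaces is invertible just when its completion at each point of $Q$ is.
\end{proof}

Nothing would be gained by allowing more general targets. The scheme-theoretic image of a finite morphism from a space to any algebraic space over $k$ is separated, and is of finite type by the Artin--Tate lemma.

An \emph{additive cocycle} on an equivalence relation $R$ is a morphism $c\colon R\to\Ga$ such that $c(x,x'')=c(x,x')+c(x',x'')$ for all related scheme-valued points $x,x',x''$. It is a \emph{coboundary} if $c=\delta a$ for some function $a$ on $X$. \emph{Multiplicative} cocycles and coboundaries are defined in the same way using $\mathbb G_m$.

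\begin{Prop}\label{prop:flat}
Let $\Spec C\rightrightarrows\Spec A$ be an equivalence relation in $k$-schemes with $C$ finite locally free over $A$, and let $B=\ker\delta$. Then $A$ is finite and faithfully flat over $B$, and $A\otimes_BA\cong C$. Every additive cocycle is a coboundary, and if $A$ is semilocal then so is every multiplicative cocycle.
\end{Prop}
\begin{proof}
The first assertion is~\cite[Expos\'e~V, Th\'eor\`eme~4.1]{SGA3}. The second follows by faithfully flat descent, since a line bundle over a semilocal ring is trivial.
\end{proof}

\begin{Prop}\label{prop:pinch}
Let $Z\to X$ be a closed immersion and $Z\to W$ a finite morphism of spaces. Then there is a pushout $Y=X\amalg_ZW$ in the category of spaces. The morphism $X\amalg W\to Y$ is finite and surjective and, omitting direct images, $\Oo_Y=\Oo_X\times_{\Oo_Z}\Oo_W$.
\end{Prop}
\begin{proof}
See~\cite[Theorem~6.1]{Art} or~\cite[\S6]{Kol}; compare also~\cite{Fer}.
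\end{proof}

\section{Codescent and twisted relations}\label{sec:twist}
Recall from~\cite[\S5.1]{BG} that a codescent cocone under the nerve of $R\rightrightarrows X$ consists of a morphism out of $X$ and a $2$-cell between its two restrictions to $R$, subject to cocycle conditions. If the vertex is $\Ga$, seen as a one-object groupoid, then such a cocone is an additive cocycle. It is isomorphic to the trivial cocone just when it is a coboundary. For an equivalence relation on a set, the codescent object is equivalent to the quotient set, and so every cocycle is a coboundary. In this section we show that, for affine varieties, this two-dimensional exactness property would follow from the mere existence of geometric quotients. We then show that it fails.

Let $c$ be an additive cocycle on a finite equivalence relation $R\rightrightarrows X$. We define the \emph{twisted relation} $R^c$ on $X\times\Aff^1$ by declaring, on scheme-valued points, that
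\[
(x,z)\sim(x',z')\quad\Longleftrightarrow\quad (x,x')\in R\ \text{ and }\ z'=z+c(x,x').
\]
The cocycle condition makes this an equivalence relation. Each of its projections is isomorphic to the product of a projection of $R$ with $\Aff^1$, and so is finite.

\begin{Prop}\label{prop:twist}
Let $R$ be a finite equivalence relation on $X=\Spec A$, and suppose that $A$ is finite over $B=\ker\delta$. For an additive cocycle $c$, the relation $R^c$ has a geometric quotient if and only if $c$ is a coboundary.
\end{Prop}
\begin{proof}
The algebra $B$ is finitely generated by the Artin--Tate lemma, and $q\colon X\to\Spec B$ is the geometric quotient of $R$. If $c=\delta a$, then $(x,z)\mapsto(q(x),z-a(x))$ is a finite invariant morphism for $R^c$.

Conversely, let $p\colon X\times\Aff^1\to Y$ be finite and invariant. Since $\delta\colon A\to\Oo(R)$ is a map of finite $B$-modules, it is enough to show that $c$ lies in its image after completing at each maximal ideal of $B$. So we must show that $c\in\delta(A_O)$ for each class $O$.

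Fix $x_0\in O$. The restriction of $p$ to the line $\{x_0\}\times\Aff^1$ is finite. As the characteristic is zero, it is unramified at some point $(x_0,z_0)$. Hence some $F\in\Oh_{Y,p(x_0,z_0)}$ pulls back to a local parameter of the line at $z_0$. The class of $(x_0,z_0)$ consists of the points $(x,z_x)$ with $x\in O$ and $z_x=z_0+c(x_0,x)$. At each of these, $F$ pulls back to a series $F_x(z)\in\Oh_{X,x}[[z-z_x]]$. For each point $r=(x,x')$ of $R$ over $O$, invariance of $p$ gives
\begin{equation}\label{eq:invariance}
(t^*F_{x'})(z+c)=(s^*F_x)(z)\qquad\text{in }\Oh_{R,r}[[z-z_x]].
\end{equation}
Take $x=x_0$ and reduce the coefficients to $k$. This shows that every $F_{x'}$ reduces to a series with a simple zero at $z_{x'}$. By the formal implicit function theorem, each $F_x$ is a unit multiple of $z-a_x$ for some $a_x\in\Oh_{X,x}$ with residue $z_x$. Substituting $z=s^*a_x$ in~\eqref{eq:invariance} now gives $s^*a_x+c=t^*a_{x'}$. Thus $c=\delta a$ in $C_O$, where $a=(a_x)_{x\in O}$.
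\end{proof}

We next need cocycles which are not coboundaries. Let $\ell_1,\dots,\ell_m$ be linear forms on $\Aff^3=\Spec k[u,v,w]$, any three of which are linearly independent, and let $P_i$ be the plane $\ell_i=0$. Put
\[
X_m=\coprod_iP_i\qquad\text{and}\qquad R_m=X_m\times_{\Aff^3}X_m=\coprod_{i,j}P_i\cap P_j.
\]
As the kernel-pair of a finite morphism of affine schemes, $R_m$ satisfies the hypothesis of Proposition~\ref{prop:twist}. An additive cocycle on it is a family of functions $c_{ij}$ on $P_i\cap P_j$ with $c_{il}=c_{ij}+c_{jl}$ on $P_i\cap P_j\cap P_l$.

When $i,j,l$ are distinct, this triple intersection is the reduced origin. So a family of forms of degree $d\geq1$ is a cocycle just when $c_{ii}=0$ and $c_{ji}=-c_{ij}$. Such cocycles form a vector space of dimension $\binom m2$. Since $\delta$ preserves degrees, the coboundaries among them form a subspace of dimension at most $m(d+1)$.

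\begin{Thm}\label{thm:main}
There is a finite equivalence relation on the disjoint union of four copies of $\Aff^3$ which is smooth as a scheme and has no geometric quotient. Explicitly, take
\[
\ell_1=u,\qquad\ell_2=v,\qquad\ell_3=w,\qquad\ell_4=u+v+w,
\]
and let $c$ be the cocycle with $c_{34}=u$, $c_{43}=-u$ and all other components zero. Then $R_4^c$ admits no finite invariant morphism.
\end{Thm}
\begin{proof}
The scheme $R_4^c\cong R_4\times\Aff^1$ is a disjoint union of affine spaces. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:twist}, it remains to show that $c$ is not a coboundary.

If it were, there would be linear forms $a_i$ on $P_i$ with $a_j-a_i=c_{ij}$ on $P_i\cap P_j$. The forms $a_1,a_2,a_3$ agree on the coordinate axes, and so are the restrictions of one linear form on $\Aff^3$. Subtracting this form from all four, we may assume that $a_1=a_2=a_3=0$. Then $a_4$ vanishes on the two distinct lines $P_1\cap P_4$ and $P_2\cap P_4$, and so is zero. Hence $c_{34}=0$. But $u$ does not vanish at $(1,-1,0)\in P_3\cap P_4$.
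\end{proof}

The example is defined over $\mathbb Q$, and finite invariant morphisms are preserved by extension of scalars. So it answers Koll\'ar's question over every field of characteristic zero.

\begin{Rk}
The ring $B$ of invariant functions of $R_4^c$ is not noetherian. It is graded by total degree, with $B_0=k$. A homogeneous invariant $F$ of positive degree vanishes on the four copies of the $z$-axis, since otherwise $(u,v,w,F)$ would be a finite invariant morphism. Thus $B_+^2$ lies in the ideal $(u,v,w)^2$ of $\Oo(X_4\times\Aff^1)$. The functions $wz^n$ are invariant, and are linearly independent modulo this ideal. So $B_+/B_+^2$ has infinite dimension.
\end{Rk}

\begin{Rk}
Each of the two ingredients has a precedent. An infinitesimal translation which forces invariant functions to have zero derivative is also the cause of the set-theoretic counterexamples in~\cite[Examples~9--11]{Kol}. Non-trivial cocycles for finite morphisms were used by Raicu, who obtains a non-effective relation as the locus where such a cocycle vanishes~\cite[Appendix]{Kol}; see also~\cite{Ven}. The new step is to twist by the cocycle, which produces the infinitesimal translation without destroying transitivity.
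\end{Rk}

\section{A formal description of geometric quotients}\label{sec:formal}
The obstruction found above is visible in complete local rings. In this section we show that there is no obstruction of any other kind.

\begin{Thm}\label{thm:formal}
A bounded finite pair has a geometric quotient if and only if all but finitely many of its classes are good.
\end{Thm}

The proof is an induction on dimension, modelled on the plan of~\cite[\S4]{Kol}. The inductive step does not preserve equivalence relations, which is why we work with pairs.

Fix a bounded finite pair with $\dim X=d\geq1$. Let $\nu\colon N\to X$ be the normalisation of the union of the $d$-dimensional components of $X_\red$. Call an open subspace $X^\circ\subseteq X$ \emph{large} if it is a union of classes, its complement has dimension less than $d$, and $X^\circ_\red$ is smooth of pure dimension $d$. We may then view $X^\circ_\red$ as a dense open subspace of $N$, and we write $R^\circ=s^{-1}X^\circ=t^{-1}X^\circ$. The construction in the following lemma is that of~\cite[Lemma~21]{Kol}.

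\begin{Lemma}\label{lem:reduced}
There are a large $X^\circ$, a finite surjection $\pi\colon N\to V$ and a smooth, dense, affine open $V^\circ\subseteq V$ with $\pi^{-1}V^\circ=X^\circ_\red$, such that:
\begin{enumerate}[(a)]
\item $X^\circ_\red\to V^\circ$ is \'etale, and its fibres are classes;
\item the two composites $R^\circ_\red\rightrightarrows V^\circ$ are equal and \'etale.
\end{enumerate}
These properties persist on replacing $V^\circ$ by a dense affine open subspace and shrinking $X^\circ$ accordingly.
\end{Lemma}
\begin{proof}
By boundedness, equivalent points are joined by zigzags of bounded length. So the equivalent pairs are the points of a reduced closed subspace $E\subseteq X\times X$ which is finite over both factors. In particular, the union of the classes meeting a closed subset of dimension less than $d$ is again closed of dimension less than $d$. By generic smoothness, we can therefore choose a large $X^\circ$ such that $R^\circ_\red$ and $E^\circ=E\cap(X^\circ\times X^\circ)$ are finite \'etale over $U=X^\circ_\red$, by $s$ and by the first projection respectively.

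The size of a class is now locally constant on $U$. We treat each value $n$ separately, together with the corresponding components of $N$. The $n$-tuples which enumerate a class form a subspace $\Gamma^\circ\subseteq U^n$. It is an $S_{n-1}$-torsor over $U$ by the first projection, and $S_n$ acts freely on it. Let $\Gamma$ be its reduced closure in $N^n$. The first projection $\Gamma\to N$ is finite, because $\nu$ and the projections of $E$ are, and the preimage of $U$ is $\Gamma^\circ$.

Quotients of spaces by finite groups exist~\cite[IV.1.8]{Knu}. The morphism $\Gamma/S_{n-1}\to N$ is finite and birational with reduced source, and so is invertible since $N$ is normal. Let $\pi$ be the composite $N\cong\Gamma/S_{n-1}\to\Gamma/S_n=V$. Then (a) holds over the smooth dense open subspace $\Gamma^\circ/S_n$. So does (b), since the two composites agree on points and have reduced source. Both properties persist on shrinking, so we may take $V^\circ$ to be any dense affine open in $\Gamma^\circ/S_n$.
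\end{proof}

The next lemma is the place where goodness is used.

\begin{Lemma}\label{lem:generic}
Suppose that all but finitely many classes are good. After shrinking $V^\circ$, the morphism $X^\circ_\red\to V^\circ$ extends to an invariant morphism $q^\circ\colon X^\circ\to V^\circ$.
\end{Lemma}
\begin{proof}
We treat the components of $V^\circ$ separately. So assume that $V^\circ=\Spec P$, where $P$ is a domain with \'etale coordinates $y_1,\dots,y_d$. The spaces $X^\circ$ and $R^\circ$ are affine, since their reductions are. Let $A$ and $C$ be their rings of functions, with nilradicals $\mathfrak n$ and $\mathfrak m$. We claim that for each $n\geq1$ there is, after shrinking, a $k$-algebra map $\varphi\colon P\to A$ which lifts $\pi^*\colon P\to A/\mathfrak n$ and satisfies $\delta\varphi(P)\subseteq\mathfrak m^n$. For large $n$ this proves the lemma. For $n=1$ it follows from the smoothness of $P$ and Lemma~\ref{lem:reduced}(b).

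Suppose that $\varphi$ is given for $n$. Regard $A$ and $C$ as finite $P$-algebras by $\varphi$ and $s^*\varphi$. The identity
\[
\delta(ab)=s^*(a)\,\delta(b)+\delta(a)\,t^*(b)
\]
shows that $\delta\colon\mathfrak n\to C/\mathfrak m^{n+1}$ is $P$-linear; let $Q$ be its cokernel. The same identity shows that $\delta\varphi$ induces a derivation $\theta\colon P\to Q$. After inverting a non-zero element of $P$, we may assume that $Q$ is free. We will show that $\theta=0$.

As $d\geq1$, there is a point of $V^\circ$ whose fibre $O$ is good. Let $\widehat P$ be the completion of $P$ there, so that $A\otimes_P\widehat P=A_O$ and $C\otimes_P\widehat P=C_O$. By continuity, $\widehat Q=Q\otimes_P\widehat P$ is the cokernel of $\delta\colon\mathfrak nA_O\to C_O/\mathfrak m^{n+1}C_O$, and $\delta\varphi$ induces a derivation $\hat\theta\colon\widehat P\to\widehat Q$ extending $\theta$.

By Lemma~\ref{lem:reduced}, the rings $A_O/\mathfrak nA_O$ and $C_O/\mathfrak mC_O$ are products of copies of $\widehat P$, and $s^*$ and $t^*$ induce $\widehat P$-algebra maps between them. Since $O$ is a single class, the components in $A_O/\mathfrak nA_O$ of any $b\in B_O$ are all equal to one element $p\in\widehat P$. Then $b-\varphi(p)\in\mathfrak nA_O$, and $\delta b=0$ gives $\hat\theta(p)=0$. The elements $p$ obtained in this way form a subring $P_0$, and $\widehat P$ is finite over $P_0$ because $O$ is good.

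Now let $p\in\widehat P$ be arbitrary, and let $g$ be a non-zero polynomial over $P_0$ of least degree with $g(p)=0$. Then $g'(p)\,\hat\theta(p)=0$, and $g'(p)\neq0$ as the characteristic is zero. Since $\widehat Q$ is free over the domain $\widehat P$, we conclude that $\hat\theta=0$. Since $Q\to\widehat Q$ is injective, $\theta=0$.

We may therefore choose $a_i\in\mathfrak n$ with $\delta\varphi(y_i)\equiv\delta a_i$ modulo $\mathfrak m^{n+1}$. As $P$ is \'etale over $k[y_1,\dots,y_d]$, there is a lift $\varphi'$ of $\pi^*$ with $\varphi'(y_i)=\varphi(y_i)-a_i$. The maps $s^*\varphi',t^*\varphi'\colon P\to C/\mathfrak m^{n+1}$ agree on the $y_i$, and agree modulo $\mathfrak m$. By \'etaleness again they are equal, which proves the claim for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Necessity is part of Lemma~\ref{lem:basic}. For sufficiency, that lemma reduces us to constructing a finite invariant morphism, which we do by induction on $d=\dim X$. If $d\leq0$, then $X\to\Spec k$ will serve. Otherwise, take $q^\circ\colon X^\circ\to V^\circ\subseteq V$ as in Lemma~\ref{lem:generic}.

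We first modify the pair so that $q^\circ$ extends. Let $X'\subseteq X\times V$ and $R'\subseteq R\times V$ be the scheme-theoretic closures of the graphs of $q^\circ$ and of $q^\circ s=q^\circ t$. The morphism $(\nu,\pi)\colon N\to X'$ is finite and surjective, so by~\eqref{eq:cancel} both $\rho\colon X'\to X$ and $X'\to V$ are finite. The morphisms $s\times1$ and $t\times1$ restrict to a finite pair $R'\rightrightarrows X'$ for which $X'\to V$ is invariant. So this pair has a geometric quotient $p\colon X'\to Y'$. The morphisms $\rho$ and $R'\to R$ are finite, commute with the two pairs, and are invertible over $X^\circ$ and $R^\circ$. The closed set $\rho^{-1}(X\setminus X^\circ)$ is a union of classes, and so is the preimage of a closed subset of $Y'$ of dimension less than $d$. Let $J$ be the ideal of this subset, and $I$ the ideal of $X\setminus X^\circ$.

Next we recover $X$ from $X'$ by a pushout. Let $I_R\subseteq\Oo_R$ be the ideal generated by $s^*I$ and $t^*I$. The kernels of $\Oo_X\to\Oo_{X'}$ and $\Oo_R\to\Oo_{R'}$ are killed by powers of $I$ and $I_R$. By the Artin--Rees lemma, there is an $n$ with
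\begin{equation}\label{eq:artinrees}
I^n\cap\ker(\Oo_X\to\Oo_{X'})=0\qquad\text{and}\qquad I_R^n\cap\ker(\Oo_R\to\Oo_{R'})=0.
\end{equation}
Thus $I^n$ embeds in $\rho_*\Oo_{X'}$, with cokernel killed by a power of $I$. Since $I\Oo_{X'}$ and $J\Oo_{X'}$ have the same radical, the image of $I^n$ contains $\rho_*(J^m\Oo_{X'})$ for some $m$. Let $\mathfrak c\subseteq I^n$ be the ideal of $\Oo_X$ which maps isomorphically onto $\rho_*(J^m\Oo_{X'})$. Define closed subspaces
\[
Z=V(\mathfrak c)\subseteq X,\qquad W=V(J^m)\subseteq Y',\qquad Z'=\rho^{-1}Z=p^{-1}W\subseteq X',
\]
all of dimension less than $d$. The map $\Oo_X\to\Oo_{X'}\times_{\Oo_{Z'}}\Oo_Z$ is invertible, since it is a map of extensions of $\Oo_Z$ by $\mathfrak c$. By Proposition~\ref{prop:pinch} and~\eqref{eq:cancel}, it follows that $X=X'\amalg_{Z'}Z$.

Now let $R_Z=s^{-1}Z\cap t^{-1}Z$, and consider the finite pair
\begin{equation}\label{eq:smaller}
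R_Z\amalg Z'\rightrightarrows Z\amalg W
\end{equation}
given by $(s,t)$ on $R_Z$ and by $(\rho,p)$ on $Z'$. We check that the inductive hypothesis applies to it. For a class $O$ of $X$, let $O_1$ be the union of $O\cap Z$ and $p(\rho^{-1}O)\cap W$. Since $\rho$ sends each fibre of $p$ into a single class, the sets $O_1$ are disjoint and cover $Z\amalg W$. Each is a union of classes of~\eqref{eq:smaller}, and their sizes are bounded. So~\eqref{eq:smaller} is bounded.

Suppose that $O$ is good. Then $B_O$ is noetherian by the Eakin--Nagata theorem, and $\Oh_{X',\rho^{-1}O}$ is a finite $B_O$-algebra. The image of $B_O$ in this algebra is $R'$-invariant, so by Lemma~\ref{lem:basic} it lies in the subring $D=\Oh_{Y',p(\rho^{-1}O)}$. Hence $D$ is finite over $B_O$. The completion of $Z\amalg W$ along $O_1$ is a quotient of $A_O\times D$, and so is also finite over $B_O$. The image of $B_O$ in it is invariant for~\eqref{eq:smaller}. Thus every class contained in $O_1$ is good, and~\eqref{eq:smaller} has only finitely many classes which are not.

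By induction, there is a finite morphism $Z\amalg W\to T$ which is invariant for~\eqref{eq:smaller}. Form the pushout $Y=Y'\amalg_WT$. The composites $X'\to Y'\to Y$ and $Z\to T\to Y$ agree on $Z'$, and so induce $q\colon X\to Y$. This is finite by~\eqref{eq:cancel}. The equaliser of $qs$ and $qt$ is a closed subspace of $R$ through which both $R'$ and $R_Z$ factor. Since the ideal of $R_Z$ lies in $I_R^n$, the ideal of this equaliser is zero by~\eqref{eq:artinrees}. So $q$ is invariant.
\end{proof}

\section{Derived congruences and exactness}\label{sec:derived}
By a \emph{derived space} we mean a derived algebraic space $\mathbf X$ over $k$ whose classical truncation is a space and whose homotopy sheaves $\pi_i\Oo_{\mathbf X}$ are coherent. Derived spaces form an $\infty$-category with finite limits, and truncation preserves these limits. In this section, tensor products and limits of modules over derived rings are always derived.

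The kernel of a morphism of derived spaces is its \v Cech nerve. This is a \emph{groupoid object}: a simplicial object $\mathbf X_\bullet$ such that $\mathbf X_n\simeq\mathbf X_S\times_{\mathbf X_0}\mathbf X_{S'}$ whenever $[n]$ is the union of subsets $S$ and $S'$ with exactly one element in common. In the base $\infty$-category of $\infty$-groupoids, every groupoid object is a \v Cech nerve~\cite[\S6.1]{HTT}. So groupoid objects are what the prescription of~\cite[\S2]{BG} offers as congruences, and we call a groupoid object in derived spaces a \emph{derived congruence}. We say that an equivalence relation $R\rightrightarrows X$ \emph{underlies} $\mathbf X_\bullet$ if its nerve is the truncation of $\mathbf X_\bullet$.

\begin{Thm}\label{thm:exact}
For a finite equivalence relation $R$ on a space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is effective;
\item $R$ underlies a derived congruence;
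\item every class $O$ is good, and $A_O\otimes_{B_O}A_O\to C_O$ is invertible.
\end{enumerate}
\end{Thm}

The substance is in (b)$\Rightarrow$(c). Let $R$ underlie $\mathbf X_\bullet$, and fix a class $O$. Let $A^n$ be the product of the completed local rings of $\mathbf X_n$ at the points of $O^{n+1}$. Completion of a noetherian derived ring is flat, and induces the usual completion on $\pi_0$~\cite[\S7.3]{SAG}. Every structure map $\mathbf X_n\to\mathbf X_m$ is finite, and the preimage of $O^{m+1}$ under it is $O^{n+1}$. Hence $\Spec A^n$ is the pullback of $\Spec A^m$ along this map, and so $\Spec A^\bullet$ is again a groupoid object. We have $\pi_0A^0=A_O$ and $\pi_0A^1=C_O$.

Call a cosimplicial $A^\bullet$-module $M$ \emph{coherent} if all the maps $A^n\otimes_{A^m}M^m\to M^n$ are equivalences and $M^0$ is connective with finitely generated homotopy modules. Every $M^n$ then has the last property too. Coherent modules are closed under tensor products, under cofibres, and under fibres of maps which are surjective on $\pi_0$ in degree $0$. We write $\Gamma(M)=\Tot M$.

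\begin{Lemma}\label{lem:sections}
For every coherent $M$:
\begin{enumerate}[(i)]
\item $\Gamma(M)$ is connective;
\item there is a fibre sequence $M'\to(A^\bullet)^{\oplus r}\to M$ with $r$ finite and $M'$ coherent.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $N=A^{1+\bullet}$ be obtained by adjoining a new initial vertex to each $[n]$. It is an $A^\bullet$-algebra through the old vertices, and an $A^0$-algebra through the new one. The groupoid condition and the finiteness of $t$ show that $N$ is a coherent $A^\bullet$-module. For coherent $M$ we have $N\otimes M\simeq M^{1+\bullet}$, and this is a split cosimplicial $A^0$-module with limit $M^0$.

Fix $x\in O$, and put $P=k\otimes_{A^0}N$, using evaluation at $x$ and the new vertex. This is a coherent $A^\bullet$-algebra. Split limits are preserved by all functors, so
\begin{equation}\label{eq:split}
\Gamma(N\otimes M)\simeq M^0\qquad\text{and}\qquad\Gamma(P\otimes M)\simeq k\otimes_{A^0}M^0.
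\end{equation}
Under these equivalences, the maps from $\Gamma(M)$ induced by the units of $N$ and $P$ are the projection to $M^0$ and its evaluation at $x$.

The ring $\pi_0P^0$ is the ring of functions on the fibre $s^{-1}(x)$. Since $R\to X\times X$ is a closed immersion, $t$ embeds this fibre as a closed subspace of $X$, whose support is $O$. So $A_O\to\pi_0P^0$ is surjective, and the fibre $I$ of $A^\bullet\to P$ is coherent. The coherent modules $M_j=I^{\otimes j}\otimes M$ form a tower with $M_0=M$, and there are cofibre sequences
\begin{equation}\label{eq:tower}
M_{j+1}\to M_j\to P\otimes M_j.
\end{equation}

We claim that $L=\lim_jM_j^n$ is zero for each $n$. Let $\kappa$ be the residue field of $\pi_0A^n$ at a maximal ideal. The $\kappa$-algebra $\kappa\otimes_{A^n}P^n$ is non-zero, since the support of $\pi_0P^0$ is all of $O$. Its unit is therefore a split monomorphism of $\kappa$-modules. Hence $\kappa\otimes_{A^n}I^n\to\kappa$ is null, where $I^n$ denotes the term of $I$ in cosimplicial degree $n$. So all the maps in the tower $\kappa\otimes_{A^n}M_j^n$ are null. Now $\kappa$ is an almost perfect module over the noetherian ring $A^n$, so tensoring with it preserves limits of towers of connective modules. Thus $\kappa\otimes_{A^n}L=0$.

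Let $\mathfrak r$ be the Jacobson radical of $\pi_0A^n$. The module $L$ is bounded below. It is derived $\mathfrak r$-complete, being a limit of such modules, and so its homotopy modules are derived $\mathfrak r$-complete. If $H$ were the lowest non-zero one, the preceding paragraph would give $H/\mathfrak rH=0$. This contradicts Nakayama's lemma for derived complete modules~\cite[Section~091N]{Stacks}, and the claim follows.

Consequently $\Gamma(M)\simeq\lim_j\Gamma(M/M_j)$. By~\eqref{eq:split} and~\eqref{eq:tower}, the fibre of $\Gamma(M/M_{j+1})\to\Gamma(M/M_j)$ is $k\otimes_{A^0}M_j^0$, which is connective. So this tower has connective terms, and its maps are surjective on $\pi_0$. The Milnor sequence now gives (i). It also shows that evaluation at $x$,
\[
\pi_0\Gamma(M)\to\pi_0\Gamma(M/M_1)=k\otimes_{A_O}\pi_0M^0,
\]
is surjective.

For (ii), choose finitely many elements of $\pi_0\Gamma(M)$ whose values at $x$ span this vector space. They define a map $(A^\bullet)^{\oplus r}\to M$; let $K$ be its cofibre. The finite $A_O$-module $\pi_0K^0$ has zero fibre at $x$, and its base changes along $s^*$ and $t^*$ are isomorphic. Each point of $O$ is joined to $x$ by a point of $R$, so $\pi_0K^0$ has zero fibre at every maximal ideal. Hence it vanishes, and the fibre $M'$ of our map is coherent.
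\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $R$ is the kernel-pair of a finite morphism, then it underlies the derived \v Cech nerve of that morphism. So (a)$\Rightarrow$(b). The implication (c)$\Rightarrow$(a) follows from Theorem~\ref{thm:formal} and Lemma~\ref{lem:basic}.

Assume (b), and keep the notation above. Put $\widetilde B=\pi_0\Gamma(A^\bullet)$. Projection to degree $0$ gives a ring map $\widetilde B\to A_O$ with image in $B_O$. It also gives, for coherent $M$, a natural map of ordinary modules
\[
\mu_M\colon A_O\otimes_{\widetilde B}\pi_0\Gamma(M)\to\pi_0M^0.
\]
This is invertible for $M=A^\bullet$, and hence surjective for every $M$ by Lemma~\ref{lem:sections}(ii). Take a fibre sequence as in that lemma. Since $\Gamma(M')$ and $M'^0$ are connective, the sequences
\[
\pi_0\Gamma(M')\to\widetilde B^{\oplus r}\to\pi_0\Gamma(M)\to0\qquad\text{and}\qquad\pi_0M'^0\to A_O^{\oplus r}\to\pi_0M^0\to0
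\]
are exact. So $\pi_0\Gamma(M)$ is a finite $\widetilde B$-module and, as $\mu_{M'}$ is surjective, $\mu_M$ is invertible.

Apply this to the module $N=A^{1+\bullet}$. By~\eqref{eq:split}, $\pi_0\Gamma(N)$ is $A_O$ with its given $\widetilde B$-algebra structure. So $A_O$ is finite over $\widetilde B$, and therefore over $B_O$. The isomorphism $\mu_N\colon A_O\otimes_{\widetilde B}A_O\to C_O$ sends $a\otimes a'$ to $t^*(a)\,s^*(a')$. It factors through the surjection onto $A_O\otimes_{B_O}A_O$, which must then be isomorphic to $C_O$ as well. This proves (c).
\end{proof}

\begin{Cor}
A finite equivalence relation on $X$ has a geometric quotient if and only if it is contained in a finite equivalence relation on $X$ which underlies a derived congruence.
\end{Cor}
\begin{proof}
By Lemma~\ref{lem:basic}, it has a geometric quotient just when it is contained in an effective relation.
\end{proof}

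\begin{Rk}
The tower~\eqref{eq:tower} is the Adams tower used to study derived completion in~\cite{Car,Bha}. Two known results are close in spirit to Theorem~\ref{thm:exact}. Halpern-Leistner and Preygel~\cite{HLP} prove descent along the derived \v Cech nerve of a non-flat cover, where the target is given in advance. Gaitsgory and Rozenblyum~\cite[Chapter~5]{GR} construct quotients of formal groupoids as formal moduli problems. Our theorem starts from a groupoid which need not be infinitesimal, and produces an algebraic quotient.
\end{Rk}

\section{Curves and surfaces}\label{sec:low}
We now show that in low dimensions no derived structure is needed. For reduced $R$, part (a) of the following theorem is covered by the low-dimensional results of~\cite{Kol}; the difficulty lies in the nilpotents of $R$.

\begin{Thm}\label{thm:low}
Let $R$ be a finite equivalence relation on a space $X$.
\begin{enumerate}[(a)]
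\item If $X$ is reduced of dimension at most $1$, or normal of pure dimension $2$, then $R$ has a geometric quotient.
\item If $X$ is smooth of pure dimension $1$, then $R$ is effective.
\end{enumerate}
\end{Thm}

The proof rests on the following lemma, in which a relation is built up from flat layers.

\begin{Lemma}\label{lem:layers}
Let $A=A_1\times\dots\times A_h$, where the $A_i$ are power series rings over $k$ of the same dimension, and let $g_i\in A_i$ be non-zero non-units. Let $\Spec C\rightrightarrows\Spec A$ be an equivalence relation in $k$-schemes, and $B=\ker\delta$. Suppose that $C$, as an $A$-module by $s^*$, is a finite direct sum of modules of the forms $A_i$ and $A_i/(g_i^n)$ with $n\geq1$. Then:
\begin{enumerate}[(i)]
\item every additive or multiplicative cocycle is a coboundary;
\item $A$ is finite over $B$, and $A\otimes_BA\cong C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
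By symmetry, $C$ has the same decomposition as a module by $t^*$. We use induction on the sum of the exponents $n$ which occur. By splitting $A$ into factors, we may assume that all its closed points are equivalent. If the sum is zero, then Proposition~\ref{prop:flat} applies; so suppose that it is not.

The fibres of $s$ over equivalent points are isomorphic. So the number $e$ of cyclic summands of $C$ over $A_i$ is independent of $i$. The $(e-1)$st Fitting ideal of $C$ is generated by $f=(f_i)$, where $f_i$ is the least power $g_i^n$ occurring over $A_i$, or $0$ if none occurs. The groupoid structure identifies the base changes of the $A$-module $C$ along $s^*$ and $t^*$, so that
\begin{equation}\label{eq:fitting}
s^*(f)\,C=t^*(f)\,C.
\end{equation}
No $f_i$ is zero. For if $f_i=0$, then for each $j$ the local factor of $C$ joining the $i$th point to the $j$th is non-zero and free over $A_i$. By~\eqref{eq:fitting} it is also finite over $A_j/(f_j)$. Comparing dimensions gives $f_j=0$ for all $j$, contrary to assumption. Thus $f$ is a non-zero-divisor in the Jacobson radical of $A$. Moreover, $C/fC$ is free of rank $e$ over $A/fA$, and defines an equivalence relation to which Proposition~\ref{prop:flat} applies.

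For an $A$-module $M$, let $M'$ be its quotient by the submodule killed by $f$. A check on cyclic summands shows that $(C\otimes_AC)'=C'\otimes_AC'$, and we have $A'=A$. Together with~\eqref{eq:fitting}, this shows that the maps expressing reflexivity, symmetry and transitivity pass to $C'$. So $C'$ defines an equivalence relation on $\Spec A$. It satisfies our hypotheses with a smaller sum of exponents, and so satisfies (i) and (ii). Let $B'$ be its ring of invariants.

By~\eqref{eq:fitting}, we have $t^*f=\lambda\,s^*f$ for some $\lambda\in C$. On cancelling $f$, we see that the image of $\lambda$ in $C'$ is a unit and a multiplicative cocycle. It therefore equals $t^*a/s^*a$ for some unit $a\in A$. Replacing $f$ by $f/a$, we may assume that $f\in B$.

Let $K$ be the complex $A\to C\to C\otimes_AC$ whose first cohomology is the group of additive cocycles modulo coboundaries. Multiplication by $f$ gives an exact sequence of complexes
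\begin{equation}\label{eq:layers}
0\to K'\to K\to K/fK\to0.
\end{equation}
The outer terms have $H^1=0$, and so $H^1(K)=0$. It also follows that $B$ surjects onto $\bar B=H^0(K/fK)$, with kernel $fB'$.

Given a multiplicative cocycle $\lambda$, there is a sequence like~\eqref{eq:layers} for the complex $K_\lambda$ with coefficients twisted by $\lambda$, whose first differential is $a\mapsto t^*a-\lambda\,s^*a$. Since $\lambda$ is a coboundary in $C'$, we have $H^1(K'_\lambda)\cong H^1(K')=0$. Since $\lambda$ is a coboundary in $C/fC$, the group $H^0(K_\lambda/fK_\lambda)$ contains a unit of $A/fA$. This lifts to an element of $H^0(K_\lambda)$, which is a unit of $A$ with coboundary $\lambda$. So (i) holds.

For (ii), lift generators of $A/fA$ over $\bar B$ to elements $a_1,\dots,a_r\in A$. Then $A=\sum_jBa_j+fA$. As $B$ is closed in the complete ring $A$ and contains $f$, iteration gives $A=\sum_jBa_j$.

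Finally, put $E=A\otimes_BA$. The surjection $E\to C$ is invertible modulo $f$, since $E/fE=(A/fA)\otimes_{\bar B}(A/fA)$. So its kernel lies in $fE$. As $fB'\subseteq B$, the rule $a\otimes a'\mapsto fa\otimes a'$ defines a surjection $C'=A\otimes_{B'}A\to fE$. Its composite with $E\to C$ is the injection $f\colon C'\to C$. So $E\to C$ is injective on $fE$, and hence is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
If $X$ is reduced of dimension at most $1$, then $s$ is flat away from finitely many points. So all but finitely many classes are good by Proposition~\ref{prop:flat}, and Theorem~\ref{thm:formal} applies.

Let $X$ be a normal surface, and work on an affine \'etale cover of it. The module $s_*\Oo_R$ is locally free away from finitely many curves and points. At the generic point of each of these curves the local ring is a discrete valuation ring. There the module is a direct sum of a free module and of quotients by powers of a uniformiser, and this decomposition extends to all but finitely many points of the curve. As $X$ has only finitely many singular points, Lemma~\ref{lem:layers} applies to $A_O$ and $C_O$ for all but finitely many $O$. Theorem~\ref{thm:formal} now gives (a).

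If $X$ is a smooth curve, then Lemma~\ref{lem:layers} applies to every class. So condition (c) of Theorem~\ref{thm:exact} holds, and (b) follows.
\end{proof}

\section{Examples}\label{sec:examples}
We finish with variations on Theorem~\ref{thm:main}, which show among other things that the results of the last two sections are sharp. In the first two subsections, $\ell_1,\dots,\ell_4$ and $c$ are as in that theorem.

\subsection{Projective varieties}
Since the shear $z\mapsto z+u$ is linear, our example can be compactified.

\begin{Prop}
There is a finite equivalence relation on the disjoint union of four copies of $\mathbb P^3$ which is smooth as a scheme and has no geometric quotient.
\end{Prop}
\begin{proof}
Let $H_i$ be the hyperplane $\ell_i=0$ in $\mathbb P^4$, with coordinates $(u:v:w:z:y)$. Let $\varphi_{ij}$ be the identity of $H_i\cap H_j$, except that $\varphi_{34}=\varphi_{43}^{-1}$ is given by $z\mapsto z+u$. Any three of the $H_i$ meet in the reduced line $u=v=w=0$, and every $\varphi_{ij}$ restricts to the identity there. So the graphs of the $\varphi_{ij}$ form a finite equivalence relation on $\coprod_iH_i$.

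The open set $y\neq0$ is a union of classes, and the relation restricts to $R_4^c$ on it. A geometric quotient would therefore restrict to a finite invariant morphism for $R_4^c$, which is impossible.
\end{proof}

\subsection{Curves, surfaces and affine space}
The next result shows that neither reducedness nor normality can be dropped from Theorem~\ref{thm:low}(a), and that connectedness does not help in dimension three.

\begin{Prop}
There are finite equivalence relations without geometric quotient on a non-reduced affine curve, on a reduced affine surface, and on $\Aff^3$.
\end{Prop}
\begin{proof}
The proof that $c$ is not a coboundary involved only linear forms. So $c$ remains a non-trivial cocycle on the kernel-pair of $\coprod_iZ_i\to\Aff^3$, whenever each $Z_i\subseteq P_i$ is defined by forms of degree at least $2$. By Proposition~\ref{prop:twist}, the twisted relation on $\coprod_iZ_i\times\Aff^1$ has no geometric quotient. Taking $Z_i$ to be the first-order neighbourhood of the origin gives the curve. Taking $Z_i$ to be the union of the three lines $P_i\cap P_j$, for $j\neq i$, gives the surface.

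For the last example, take the $Z_i$ to be the first-order neighbourhoods again, and identify them with the first-order neighbourhoods of four distinct points of $\Aff^2$. Let $R\subseteq\Aff^2\times\Aff^2$ be the disjoint union of the diagonal and the twelve subschemes $Z_i\times_{\Aff^3}Z_j$ with $i\neq j$. Two points with values in a connected scheme are related just when they are equal, or both factor through $\coprod_iZ_i$ and have the same image in $\Aff^3$. So $R$ is a finite equivalence relation.

The invariants of $R$ contain the ideal of $\coprod_iZ_i$, and hence a monic polynomial in each coordinate of $\Aff^2$. So $\Oo(\Aff^2)$ is finite over them. Extending $c$ by zero on the diagonal gives a cocycle on $R$. It is not a coboundary, since its restriction to $\coprod_iZ_i$ is not. By Proposition~\ref{prop:twist}, the relation $R^c$ on $\Aff^2\times\Aff^1$ has no geometric quotient.
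\end{proof}

\subsection{Truncated congruences}
Call a derived space \emph{$n$-truncated} if $\pi_i\Oo=0$ for $i>n$. Such spaces form an $(n+1,1)$-category, whose inclusion into all derived spaces has the right adjoint $\tau_{\leq n}$. We call a groupoid object in this category an \emph{$n$-truncated congruence}. The case $n=0$ includes the ordinary equivalence relations, and $n=1$ gives the two-dimensional notion. One might hope that some finite $n$ would suffice in Theorem~\ref{thm:exact}, but this is not so.

\begin{Prop}\label{prop:truncated}
For every $n\geq0$, there is a finite equivalence relation on a smooth affine threefold which underlies an $n$-truncated congruence and has no geometric quotient.
\end{Prop}
\begin{proof}
Put $d=n+1$, and choose $m>2d+3$, so that $\binom m2>m(d+1)$. By the count preceding Theorem~\ref{thm:main}, some cocycle $c$ of degree $d$ on $R_m$ is not a coboundary. By linearity, and after renumbering, we may assume that its only non-zero components are $c_{12}=g$ and $c_{21}=-g$, for a form $g$ of degree $d$ on $\Aff^3$. By Proposition~\ref{prop:twist}, $R_m^c$ has no geometric quotient. We will show that it underlies an $n$-truncated congruence.

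Applying $\tau_{\leq n}$ to the derived \v Cech nerve of $X_m\to\Aff^3$ gives an $n$-truncated congruence $\Spec D^\bullet$, with
\[
D^p=\prod_{i\colon[p]\to\{1,\dots,m\}}\tau_{\leq n}K_i.
\]
Here $K_i$ is the Koszul algebra of $\ell_{i(0)},\dots,\ell_{i(p)}$ over $k[u,v,w]$. Give weight $1$ to $u$, $v$, $w$ and the Koszul generators. If $i$ takes at least three values, then a linear change of generators exhibits $K_i$ as the tensor product of the Koszul resolution of $k$ with an exterior algebra on cycles. So $\pi_qK_i$ has pure weight $q$. As $d>n$, the part of $\tau_{\leq n}K_i$ of weight $d$ is then acyclic.

Let $E$ be the part of $D^\bullet$ of weight $d$. The factors for which $i$ takes both of the values $1$ and $2$ form a cosimplicial subobject $F$ of $E$. The factors for which $i$ has image contained in $\{1,2\}$, in $\{1\}$, or in $\{2\}$ form cosimplicial quotients $E_{12}$, $E_1$ and $E_2$. By the acyclicity just noted,
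\[
F\to E_{12}\to E_1\times E_2
\]
is a fibre sequence. Since $g$ is a function on $\Aff^3$, the pair $(0,g)$ defines a class in $\pi_0\Tot(E_1\times E_2)$. Its boundary lies in $\pi_{-1}\Tot F$; let $\gamma$ be the image of this boundary in $\pi_{-1}\Tot D^\bullet$.

Taking $\pi_0$ in each cosimplicial degree turns the fibre sequence into a short exact sequence, whose connecting map sends $(0,g)$ to the class of $c$. So, after a change of sign if necessary, $\gamma$ maps to the class of $c$ in $\pi_{-1}\Tot(\pi_0D^\bullet)=H^1(\pi_0D^\bullet)$.

For a connective $k$-algebra $D$, the $\infty$-groupoid of maps $\Spec D\to B\Ga$ is $\Omega^\infty(D[1])$. Hence $\gamma$ defines a cocone $\Spec D^\bullet\to B\Ga$. Pulling back the universal torsor gives a simplicial derived space $\mathbf T_\bullet\to\Spec D^\bullet$, all of whose naturality squares are pullbacks. Each $\mathbf T_p$ is flat over $\Spec D^p$, and so is $n$-truncated. It follows that $\mathbf T_\bullet$ is an $n$-truncated congruence. Its classical truncation is the torsor over the nerve of $R_m$ classified by $c$, which is the nerve of $R_m^c$.
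\end{proof}

\end{document}
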